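\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=1.2in,right=1.2in,top=1.1in,bottom=1.2in]{geometry}
\usepackage{enumitem}
\setlist{itemsep=1pt, topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pth}{P_n^{(k,\ell)}}
\newcommand{\E}{\mathbb{E}}

\title{The multicolor size-Ramsey number of hypergraph paths\\ with small overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the $r$-color size-Ramsey number of the $k$-uniform $\ell$-overlapping path on $n$ vertices for all $\ell\le k/2$ and large $n$. It is $\Theta_k(r^2n)$ when $\ell\le k/3$ and $\Theta_k((r^2\log r)n)$ when $k/3<\ell\le k/2$. The answer was previously known only for graphs, and otherwise up to a factor of $\log r$.
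\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph (or \emph{$k$-graph}) $H$, the \emph{size-Ramsey number} $\hat R_r(H)$ is the least number of edges in a $k$-graph which contains a monochromatic copy of $H$ however its edges are colored with $r$ colors. For graphs the notion goes back to Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}.

Beck \cite{B} proved that the size-Ramsey number of the path $P_n$ is linear in $n$, and the dependence on $r$ took another four decades to find. Krivelevich \cite{K} proved $\hat R_r(P_n)=O((r^2\log r)n)$. Lower bounds of order $r^2n$, with successively better constants, were given by Dudek and Pra{\l}at \cite{DP}, Krivelevich \cite{K}, and Bal and DeBiasio \cite{BD}. Recently Beke, Li and Sahasrabudhe \cite{BLS} showed that the logarithm is necessary, and Wang and Wang \cite{WW} extended the determination to even cycles.

For $1\le \ell<k$, let $\Pth$ be the $k$-graph on $n$ ordered vertices whose edges are intervals of length $k$ covering the vertex set, with consecutive edges sharing exactly $\ell$ vertices. It is a \emph{loose} path if $\ell=1$ and a \emph{tight} path if $\ell=k-1$. Dudek, La Fleur, Mubayi and R\"odl \cite{DLMR} began the study of $\hat R_r(\Pth)$ and noticed that for $\ell\le k/2$ any upper bound for graph paths carries over. Linearity in $n$ for larger $\ell$ is much harder; see \cite{HKLMP, LPY}. Bal, DeBiasio and Lo \cite{BDL} studied the dependence on $r$. For $\ell\le k/2$ they obtained
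\begin{equation}\label{eq:old}
\Omega_k(r^2n)=\hat R_r(\Pth)=O((r^2\log r)n).
\end{equation}
As far as we know, the gap in \eqref{eq:old} has remained open for every $k\ge3$. In view of \cite{BLS} one might expect the upper bound to be sharp throughout. In fact each side of \eqref{eq:old} is sharp in part of the range.

\begin{theorem}\label{thm:main}
Let $1\le \ell\le k/2$, let $r\ge 2$, and let $n$ be sufficiently large in terms of $k$ and $r$. Then
\[
\hat R_r(\Pth)=
\begin{cases}
\Theta_k(r^2n) & \text{if } \ell\le k/3,\\
\Theta_k((r^2\log r)n) & \text{if } k/3<\ell\le k/2.
\end{cases}
\]
\end{theorem}

In particular, the logarithm needed for graph paths disappears for loose paths of every uniformity $k\ge3$. Theorem \ref{thm:main} follows from \eqref{eq:old} and the next two results. The first is a density statement. A hypergraph is \emph{linear} if any two edges share at most one vertex.

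\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that for all $r\ge2$ and sufficiently large $n$, there is a nonempty linear $3$-graph $G$ with at most $Cr^2n$ edges in which every subgraph with at least $e(G)/r$ edges contains a loose path with $n$ edges. Consequently $\hat R_r(\Pth)\le Cr^2n$ whenever $\ell\le k/3$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $k/3<\ell\le k/2$. There is $c=c(k)>0$ such that for all $r\ge 2$ and sufficiently large $n$, every $k$-graph with at most $c(r^2\log r)n$ edges has an $r$-coloring with no monochromatic $\Pth$.
\end{theorem}

\subsection{Outline, Notation}

Our coloring resembles that of Bal and DeBiasio \cite{BD}. They set aside the vertices of high degree, cut the rest of the host into small connected pieces, and distribute whole pieces at random among parts too small to hold the path. We use their tree partition lemma and an analogue of their observation on setting aside vertices.

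1) For Theorem \ref{thm:lower} the pieces are sunflower-like families of edges. We take from \cite{BLS} the refinement that a piece may choose the best of the random parts, which is the source of the logarithm. The new difficulty is that a path can leave an edge through any of its $\ell$-subsets, so the parts have to be insulated from each other. This is possible when $3\ell>k$, because then every $\ell$-subset of an edge meets one of any two disjoint $\ell$-subsets of that edge.

2) For Theorem \ref{thm:upper} we show that colorings of this type are essentially the only ones. Every path-free subgraph of a random $3$-graph has a sizeable subgraph which splits into vertex-disjoint parts, each with a small vertex cover, plus a sparse remainder. In a random $3$-graph, unlike in a random graph, such parts have bounded average degree.

Section \ref{sec:lem} contains the lemmas. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper} and Theorem \ref{thm:lower} in Section \ref{sec:lower}. Section \ref{sec:concl} briefly discusses $\ell>k/2$.

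We always assume that $\Pth$ exists, that is, $n\equiv \ell \pmod{k-\ell}$. The \emph{degree} $\deg(Z)$ of a vertex set $Z$ is the number of edges containing it, and $\Delta(H)$ is the maximum degree of a vertex. We write $\kappa=\binom k\ell$. A \emph{loose cycle} is a cyclic sequence of edges in which consecutive edges share exactly one vertex and all other pairs are disjoint. A loose path \emph{from $u$ to $w$} has $u$ in its first edge only and $w$ in its last edge only. Colorings are edge colorings, and logarithms are natural unless a base is shown.

\section{Lemmas}\label{sec:lem}

\subsection{Setting aside a small set of vertices}

The path $\Pth$ has at least $n/k$ edges and maximum degree at most $k$. This gives the following analogue of an observation in \cite{BD}.

\begin{observation}\label{obs:cover}
Every set meeting all edges of $\Pth$ has at least $n/k^2$ vertices. Hence, for large $n$ and any set $S$ of vertices in a $k$-graph, the edges meeting $S$ can be colored with $\lceil 2k^2|S|/n\rceil$ colors with no monochromatic $\Pth$.
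\end{observation}

\begin{proof}
The first assertion is double counting. For the second, split $S$ evenly into that many parts. Each has fewer than $n/k^2$ vertices. Color an edge by the first part it meets.
\end{proof}

\begin{remark}
Both bounds in \eqref{eq:old} are now quickly recovered. Suppose a $k$-graph has $c_kr^2n$ edges, with $c_k$ small. Apply Observation \ref{obs:cover} to the vertices of degree above $r/(3k)$, and color the other edges greedily so that each color class is a matching. For the upper bound, take the graph from \cite{K}, replace each vertex by an $\ell$-set, and add $k-2\ell$ new vertices to each edge.
\end{remark}

\subsection{Cutting a tree into pieces}

We use the tree partition lemma of \cite{BD}, which is attributed there to Alon \cite{A}.

\begin{lemma}\label{lem:tree}
Let $M\ge1$, and let $T$ be a rooted tree in which every vertex has at most $D$ children. Then $T$ can be partitioned into subtrees of order at most $1+DM$, each of which contains the root or has order more than $M$.
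\end{lemma}

\begin{proof}
While more than $M$ vertices remain, take a lowest vertex whose remaining subtree has more than $M$ vertices, and cut off that subtree. Anything left at the end contains the root.
\end{proof}

\subsection{The best of many random parts}

The next estimate is a standard balls-in-bins bound. A sharper form for unit weights appears in \cite{BLS}.

\begin{lemma}\label{lem:bins}
Let $r$ be sufficiently large and $16\le y\le r^{1/16}$. Items with positive integer weights, of total weight at least $(r\log r)/y$, are placed independently and uniformly into $q=\lceil yr\rceil$ bins. Then the expected weight of the heaviest bin is at least $\log r/(32\log y)$.
\end{lemma}

\begin{proof}
The maximum is a convex function of the vector of bin weights. So splitting an item into independently placed unit items does not increase the expectation, and we may assume that there are exactly $b=\lceil (r\log r)/y\rceil$ unit items.

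Let $t=\lfloor \log r/(8\log y)\rfloor$, so that $t\ge\log r/(16\log y)$. A given bin receives at least $t$ items with probability at least
\[
\left(\frac{b}{tq}\right)^t e^{-2b/q}\ge (2y^2)^{-t}r^{-1/8}\ge r^{-1/2}.
\]
These events are pairwise negatively correlated, and the expected number that occur is at least $r^{1/2}$. By Chebyshev's inequality, one of them occurs with probability at least $1/2$.
\end{proof}

\subsection{A random host and its long cycles}

\begin{lemma}\label{lem:host}
For every positive integer $d$ and sufficiently large $N$, there is a linear $3$-graph $G$ on $N$ vertices such that
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $dN/20\le e(G)\le dN$ and $\Delta(G)\le 10d$;
\item\label{G2} if $A\subseteq B\subseteq V(G)$ and $|A|\le N/d$, then at most $10|B|$ edges lie in $B$ and meet $A$;
\item\label{G3} if $|S|\le N/(10d^2)$, then at most $2|S|$ edges have two or more vertices in $S$.
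\end{enumerate}
\end{lemma}

\begin{proof}
Include each triple independently with probability $d/N^2$. Recall that a binomial variable of mean at most $\mu$ is at least $t$ with probability at most $(e\mu/t)^t$.

If $|B|=b$, the count in \ref{G2} has mean at most $b^2/(2N)$. So \ref{G2} fails with probability at most
\[
\sum_{b=1}^N\left(\frac{2eN}{b}\right)^b\left(\frac{eb}{20N}\right)^{10b}=o(1).
\]
If $|S|=s$, the count in \ref{G3} has mean at most $s^2d/(2N)$. So \ref{G3} fails with probability at most
\[
\sum_{1\le s\le N/(10d^2)}\left(\frac{eN}{s}\right)^s\left(\frac{esd}{4N}\right)^{2s}=o(1).
\]

With high probability there are $(1+o(1))dN/6$ edges, and at most $\sqrt N$ of them share two vertices with another edge. Given that a triple is an edge, it contains a vertex of degree above $10d$ with probability at most $3/20$, by Markov's inequality. So with probability at least $7/10$ there are at most $dN/12$ such edges. Deleting both kinds of exceptional edges gives $G$.
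\end{proof}

The next lemma uses depth first search, as in \cite{K}. The cycles it finds are much too short for Theorem \ref{thm:upper}, but later we will join many of them together.

\begin{lemma}\label{lem:cycle}
Let $G$ be as in Lemma \ref{lem:host}, with $N$ sufficiently large in terms of $d$. Every subgraph $H\subseteq G$ with more than $4N$ edges contains a loose cycle with at least $L=N^{0.99}$ edges.
\end{lemma}

\begin{proof}
Suppose there is no such cycle. We build a rooted forest $T$ on $V(G)$. To \emph{explore} a visited vertex $v$, repeat the following while $H$ has an edge $\{v,x,y\}$ with $x$ and $y$ unvisited: select this edge, mark $x$ and $y$ as visited, make $x$ a child of $v$ and $y$ a child of $x$, explore $y$, and then explore $x$. When no such edge remains, $v$ is \emph{finished}. Start from unvisited roots until all vertices are finished.

At all times the visited unfinished vertices form a path from a root of $T$. Every vertex has at most $10d$ children. Each selected edge brings two new vertices, so the incidence graph of the selected edges is a forest. Thus two vertices at distance $D$ in $T$ are joined by a loose path of at least $D/2$ selected edges.

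Let $f\in E(H)$, and let $w$ be the first vertex of $f$ to finish. At that moment some other vertex $u\in f$ is visited and unfinished, so $u$ is an ancestor of $w$. We claim that their distance in $T$ is at most $4L$.

Otherwise there is a loose path $P$ from $u$ to $w$ with more than $2L$ edges. Let $z$ be the third vertex of $f$. If $z\notin V(P)$, then $P$ and $f$ form a long loose cycle. If $z\in V(P)$, then one of the subpaths from $u$ to $z$ and from $z$ to $w$ has at least $L$ edges. By linearity this subpath avoids the remaining vertex of $f$, and again $f$ closes a long loose cycle. This proves the claim.

Apply Lemma \ref{lem:tree} to each tree of $T$ with $M=\lceil 4L\rceil$. For a piece $W$, let $S_W$ consist of $W$ and the ancestors of its top vertex within distance $M$. Then $|S_W|\le 2|W|\le N/(10d^2)$. By the claim, every edge of $H$ has two vertices in some $S_W$. Now \ref{G3} gives $e(H)\le\sum_W 4|W|=4N$, a contradiction.
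\end{proof}

\subsection{Making one vertex of each edge dominant}

To join cycles we need many edges which touch the cycles in just one vertex. The following lemma provides them.

\begin{lemma}\label{lem:hub}
Let $H$ be a linear $3$-graph on $N$ vertices with $e(H)\ge 10^5N$. There is a subgraph $H'$ with the following property. If $U$ is the vertex set of any family of vertex-disjoint loose cycles in $H'$, then at least $26N$ edges of $H'$ have at most one vertex in $U$.
\end{lemma}

\begin{proof}
In each edge $e$ fix a vertex $a(e)$ of largest degree in $H$. Put each vertex into a set $A$ independently with probability $p=1/1000$. Let $H_1$ consist of the edges with $e\cap A=\{a(e)\}$. Obtain $H'$ by deleting from $H_1$ all edges at vertices $z\notin A$ with $\deg_{H_1}(z)>8p\deg_H(z)+1$.

Condition on $e\in H_1$, and let $z\in e\setminus A$. By linearity, each other edge at $z$ lies in $H_1$ with probability at most $p$. By Markov's inequality, $e$ is deleted with probability at most $2/8$. Hence $\E\, e(H')\ge 0.7p\,e(H)$.

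The sum $\sigma=\sum_{a\in A}\deg_H(a)$ has mean $3p\,e(H)$. So we may fix $A$ with $e(H')-\sigma/10\ge 0.4p\,e(H)$. Then $e(H')\ge 40N$ and $\sigma\le 10e(H')$.

Now let $U$ be as in the statement. Each $z\in U\setminus A$ lies in a cycle edge $e$, and $\deg_{H'}(z)\le 8p\deg_H(a(e))+1$. A vertex of $A$ lies in at most two cycle edges, so it plays the role of $a(e)$ for at most four vertices $z$. Therefore at most
\[
32p\sigma+N\le 0.32\,e(H')+N
\]
edges of $H'$ meet $U\setminus A$. The others number at least $26N$, and each has at most one vertex in $U$.
\end{proof}

\subsection{Main lemma}

This is the step that supplies one color at a time in the proof of Theorem \ref{thm:lower}. For graphs, a statement of this form is the key lemma of \cite{BLS}.

\begin{lemma}\label{lem:main}
Let $k/3<\ell\le k/2$. There is $c_1=c_1(k)>0$ such that the following holds when $r$ is sufficiently large in terms of $k$, and $n$ is sufficiently large in terms of $k$ and $r$. Let $(\log r)^{-2}\le\beta\le 1/2$. Let $H$ be a $k$-graph with $m\le (r^2\log r)n$ edges and $\Delta(H)\le\Delta:=\beta r\log r$. Then $H$ has a $\Pth$-free subgraph with at least $c_1m/(\sqrt\beta\, r)$ edges.
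\end{lemma}

\begin{proof}
All degrees are taken in $H$. For an edge $e$, let $\rho(e)$ be the maximum of $\min\{\deg(X),\deg(Y)\}$ over all pairs of disjoint $\ell$-subsets $X,Y$ of $e$.

First suppose that at least $m/2$ edges have $\rho(e)\le\beta r$. Choose each of them with probability $1/(2\kappa\beta r)$. Discard a chosen edge if it shares an $\ell$-set of degree at most $\beta r$ with another chosen edge. In expectation at least $m/(8\kappa\beta r)$ edges survive. They contain no $\ell$-overlapping path with three edges, since the middle edge would meet its neighbors in disjoint $\ell$-sets, one of degree at most $\beta r$. So we are done in this case.

We may therefore assume that at least $m/2$ edges have $\rho(e)>\Delta/\log r$. Put $h_j=2^{2^j}$ for $j\ge 0$, and put $g_0=1$ and $g_j=h_{j-1}$ for $j\ge1$. For some $j$, at least $2^{-j-2}m$ of these edges satisfy $\Delta/h_j<\rho(e)\le\Delta/g_j$. Let $E_1$ be the set of such edges, and write $h=h_j$ and $g=g_j$. Then
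\begin{equation}\label{eq:class}
|E_1|\ge \frac{m}{4\log_2h},\qquad h\le(\log r)^2,\qquad g\ge \frac{(\log_2h)^2}{4}.
\end{equation}

Call an $\ell$-set \emph{heavy} if its degree exceeds $\Delta/h$. There are at most $\kappa mh/\Delta$ heavy sets. Each vertex lies in at most $\kappa h$ of them, so a set of at most $k$ vertices meets at most $s:=k\kappa h$ of them.

In each $e\in E_1$ choose disjoint heavy sets $X(e)$ and $Y(e)$, with $\deg(X(e))$ as large as possible. Then
\begin{equation}\label{eq:light}
\deg(Z)\le \Delta/g\quad\text{for every $\ell$-set } Z\subseteq e\setminus X(e).
\end{equation}
Indeed, a set $Z$ violating this would be heavy. The choice of $X(e)$ would give $\deg(X(e))\ge\deg(Z)>\Delta/g$, and so $\rho(e)>\Delta/g$.

Let every $\ell$-set which meets a heavy set choose, independently and uniformly, one of the heavy sets meeting it as its \emph{owner}. Since $3\ell>k$, every $\ell$-subset $Z$ of $e\in E_1$ meets $X(e)\cup Y(e)$. Say that $Z$ \emph{agrees} with $e$ if either its owner is $X(e)$, or it misses $X(e)$ and its owner is $Y(e)$. This has probability at least $1/s$.

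Call $e\in E_1$ \emph{repeated} if at least $\sqrt r$ edges of $E_1$ have the same unordered pair $\{X(e),Y(e)\}$.

\medskip
\noindent\textbf{Case 1} (at least half of $E_1$ is repeated). The pairs of the repeated edges form a graph on the heavy sets, with maximum degree at most $\Delta/\sqrt r$. It is a union of at most $2\Delta/\sqrt r$ matchings. Take a matching that accounts for the most edges of $E_1$, and keep those of its edges with which all $\ell$-subsets agree. The expected number kept is at least
\[
\frac{|E_1|}{2}\cdot\frac{\sqrt r}{2\Delta}\cdot s^{-\kappa}\ge mr^{-2/3},
\]
which is more than we need.

If two kept edges share an $\ell$-set, then its owner belongs to both of their pairs, so the pairs coincide. Thus all edges of a kept copy of $\Pth$ would contain a common vertex, which is impossible.

\medskip
\noindent\textbf{Case 2} (at least half of $E_1$ is not repeated). We first cut the non-repeated edges into pieces. The choice of a maximal kernel below is the usual device from work on sunflowers; see \cite{ALWZ}. Let $w=32ks^\kappa$.

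\begin{claim}\label{cl:pieces}
There are disjoint families $F\subseteq E_1$, called \emph{pieces}, of total size at least $m/(32\log_2h)$, and for each piece a vertex set $K_F$, such that
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $Y(e)\subseteq K_F\subseteq e\setminus X(e)$ for all $e\in F$;
\item\label{F2} each vertex outside $K_F$ lies in at most $2|F|/w$ edges of $F$;
\item\label{F3} $|F|\ge \Delta/(32\kappa h^2w^k)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:pieces}]
Fix a heavy set $Y$, and let $\mathcal E$ be the set of non-repeated edges with $Y(e)=Y$. While $|\mathcal E|\ge\Delta/(16\kappa h^2)$, choose a maximal set $K\supseteq Y$ lying in at least $w^{\ell-|K|}|\mathcal E|$ edges of $\mathcal E$. Remove from $\mathcal E$ the family $F'$ of all its edges containing $K$.

By maximality, each vertex outside $K$ lies in at most $|F'|/w$ edges of $F'$. Also
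\[
|F'|\ge \frac{\Delta}{16\kappa h^2w^k}\ge \frac{r}{(\log r)^{O_k(1)}}.
\]
At most $s$ heavy sets meet $K$, and no edge of $F'$ is repeated. So at most $s\sqrt r\le|F'|/2$ edges of $F'$ have $X(e)\cap K\neq\emptyset$. The other edges of $F'$ form a piece $F$, with $K_F=K$.

Over all $Y$, the number of edges never removed is at most
\[
\frac{\kappa mh}{\Delta}\cdot\frac{\Delta}{16\kappa h^2}=\frac{m}{16h}\le\frac{|E_1|}{4}.
\]
So the pieces contain at least $|E_1|/8$ edges.
\end{proof}

Independently of the owners and of each other, make each piece $F$ \emph{active} with probability
\[
p_F=\frac{g|F|}{10\kappa\Delta}.
\]
By \eqref{eq:light}, \ref{F1} and the disjointness of the pieces, every $\ell$-set $Z$ satisfies
\begin{equation}\label{eq:sum}
\sum_{F:\,Z\subseteq K_F}p_F\le\frac1{10\kappa}.
\end{equation}
In particular $p_F\le1$. Let $F$ be active. Call $e\in F$ \emph{clear} if no $\ell$-subset of $e$ lies in $K_{F'}$ for another active piece $F'$. Call it \emph{available} if it is clear and agrees with every $\ell$-set $Z\subseteq e$ such that $Z\not\subseteq K_F$.

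\begin{claim}\label{cl:avail}
Given that $F$ is active, with probability at least $2/5$ it has at least $|F|/(4s^\kappa)$ available edges.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:avail}]
By \eqref{eq:sum}, each edge of $F$ fails to be clear with probability at most $1/10$. So with probability at least $4/5$, at least half of $F$ is clear. Fix such a choice of active pieces and reveal the owners.

The number of available edges of $F$ has mean $\mu\ge|F|/(2s^\kappa)$. Two edges with no common vertex outside $K_F$ depend on disjoint sets of owners. So by \ref{F2} the variance is at most $\mu\cdot2k|F|/w$. By Chebyshev's inequality, the number is below $\mu/2$ with probability at most $16ks^\kappa/w=1/2$.
\end{proof}

Let $y=(s/\beta)^{C_1}$, where $C_1=C_1(k)$ is large enough that
\[
y\ge \frac{4k^2\kappa h}{\beta}\qquad\text{and}\qquad y\ge\frac{128\kappa h^2w^ks^\kappa}{\beta}.
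\]
Then $16\le y\le(\log r)^{O_k(1)}$. By \ref{F3}, the number of available edges in Claim \ref{cl:avail} is at least $(r\log r)/y$.

Now place the heavy sets independently and uniformly into $\lceil yr\rceil$ bins. Each active piece picks a bin that contains $X(e)$ for as many of its available edges $e$ as possible, and we keep exactly these edges. Apply Lemma \ref{lem:bins} to each piece, where the weight of a heavy set $X$ is the number of available edges of the piece with $X(e)=X$. The expected number of kept edges is at least
\begin{equation}\label{eq:kept}
\sum_Fp_F\cdot\frac25\cdot\frac{\log r}{32\log y}
=\Omega_k\left(\frac{gm}{\beta r\log_2h\,\log y}\right)
=\Omega_k\left(\frac{m}{\sqrt\beta\,r}\right).
\end{equation}
The last step uses \eqref{eq:class} and $\log y=O_k(\beta^{-1/2}\log_2h)$.

There are at most $\kappa hrn/\beta$ heavy sets, so each bin receives at most $n/(4k^2)$ of them in expectation. The number of bins is bounded in terms of $k$ and $r$. Hence, with probability tending to $1$ as $n\to\infty$, every bin has fewer than $n/k^2$ sets. At most $m$ edges are ever kept, so some outcome has this property and keeps at least half the number of edges in \eqref{eq:kept}.

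It remains to check that the kept edges contain no $\Pth$. We show that if kept edges $e\in F$ and $f\in F'$ share an $\ell$-set $Z$, then $X(e)$ and $X(f)$ lie in the same bin. This holds by construction if $F=F'$, so let $F\ne F'$.

Both edges are clear, so $Z$ lies in neither $K_F$ nor $K_{F'}$. Thus $Z$ agrees with both edges, and its owner belongs to $\{X(e),Y(e)\}\cap\{X(f),Y(f)\}$. The owner is not $Y(e)$, since $Y(e)\subseteq K_F$ and $f$ is clear. Likewise it is not $Y(f)$. Hence $X(e)=X(f)$.

Consequently, in a kept copy of $\Pth$ all the sets $X(e)$ would lie in one bin. Taking one vertex from each set in that bin contradicts Observation \ref{obs:cover}.
\end{proof}

\section{Overlap at most $k/3$}\label{sec:upper}

The proof joins disjoint cycles along a connected auxiliary graph, in the spirit of {\L}uczak's method of connected matchings \cite{L}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
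Let $d=2\cdot10^6r$ and $N=8dn$, and take $G$ from Lemma \ref{lem:host}. Then $e(G)\le 8d^2n$. Let $H\subseteq G$ have at least $e(G)/r\ge10^5N$ edges, and let $H'$ be given by Lemma \ref{lem:hub}.

Take a maximal family $\mathcal C$ of vertex-disjoint loose cycles in $H'$, each with at least $N^{0.99}$ edges, and let $U$ be its vertex set. Note that $|\mathcal C|\le N^{0.01}$. By Lemma \ref{lem:cycle}, at most $4N$ edges of $H'$ miss $U$. So the set $E_0$ of edges of $H'$ with exactly one vertex in $U$ has size at least $22N$.

A \emph{link} between distinct cycles of $\mathcal C$ is a pair of intersecting edges of $E_0$, one meeting each cycle. It has five vertices: one \emph{end} on each cycle, and three vertices outside $U$. Define a graph $\Gamma$ on $\mathcal C$ by joining two cycles if there are at least $N^{0.9}$ vertex-disjoint links between them.

\begin{claim}\label{cl:big}
The cycles in some component of $\Gamma$ have more than $N/d$ vertices in total.
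\end{claim}

\begin{proof}[Proof of Claim \ref{cl:big}]
For each nonadjacent pair of cycles, take a maximal family of vertex-disjoint links between them, and delete from $E_0$ every edge that meets one of these links. This deletes at most $N^{0.02}\cdot5N^{0.9}\cdot10d=o(N)$ edges. It leaves no link between nonadjacent cycles.

Let $U_i$ be the vertex set of the cycles in the $i$th component of $\Gamma$. Let $B_i$ be the union of $U_i$ and the remaining edges that meet $U_i$. The sets $B_i$ are pairwise disjoint. If $|U_i|\le N/d$ for all $i$, then by \ref{G2} at most $\sum_i10|B_i|\le 10N$ edges remain. This contradicts $|E_0|\ge 22N$.
\end{proof}

List the cycles of this component as $C_1,\dots,C_t$, so that each one after the first is adjacent in $\Gamma$ to an earlier one. We construct loose cycles $D_1=C_1,D_2,\dots,D_t$ in $H'$ such that
\begin{itemize}
\item $V(D_j)\cap U\subseteq V(C_1\cup\dots\cup C_j)$;
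\item $D_j$ misses at most $5jN^{2/3}$ vertices of $C_1\cup\dots\cup C_j$;
\item $D_j$ has at most $6j$ vertices outside $U$.
\end{itemize}

Suppose $D_j$ is given. Take $N^{0.9}$ vertex-disjoint links between $C_{j+1}$ and an earlier cycle. Discard those whose end on the earlier cycle is not on $D_j$, and those which contain a vertex of $V(D_j)\setminus U$. At least half of the links survive.

Cut each of $D_j$ and $C_{j+1}$ into at most $N^{1/3}+1$ arcs of at most $N^{2/3}$ consecutive edges. Some pair of arcs contains the ends of at least $N^{0.2}$ surviving links. Since the links are disjoint, we can choose two of them so that, on each of the two cycles, the edges containing one end are disjoint from the edges containing the other.

On each cycle, take the loose path between the two ends that goes the long way around. It omits only edges of the chosen arc. These two paths and the two links form a loose cycle $D_{j+1}$ with the required properties.

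The cycle $D_t$ has at least $N/d-o(N)\ge 4n$ vertices, and hence at least $2n$ edges. So $H$ contains a loose path with $n$ edges.

Finally, let $\ell\le k/3$. Replace the vertices of $G$ by disjoint $\ell$-sets, and add $k-3\ell$ new vertices to each edge. An $r$-coloring of this $k$-graph gives an $r$-coloring of $G$, whose largest class contains a loose path with $n$ edges. The corresponding edges form a monochromatic $\ell$-overlapping path, which contains $\Pth$.
\end{proof}

\section{Overlap between $k/3$ and $k/2$}\label{sec:lower}

We now alternate between setting aside vertices of high degree and applying Lemma \ref{lem:main}. As in \cite{BLS}, the degree threshold falls as the edges are used up.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume that $r$ is large in terms of $k$. For bounded $r$ it suffices to choose $c$ so that $c(r^2\log r)n$ is less than the number of edges of $\Pth$. With $c_1$ from Lemma \ref{lem:main}, put
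\[
\beta_0=\min\left\{\frac12,\left(\frac{c_1}{30}\right)^2\right\},\qquad \beta_i=2^{-i/2}\beta_0,\qquad c=\frac{\beta_0}{30k^3}.
\]
Let $G$ have at most $m_0=c(r^2\log r)n$ edges.

We work in stages $i=0,1,\dots$. Stage $i$ begins with a subgraph $G_i$ having at most $2^{-i}m_0$ edges, where $G_0=G$. Let $S_i$ be the set of vertices of degree more than $\beta_ir\log r$ in $G_i$, and set aside the edges meeting $S_i$. We have
\[
|S_i|\le \frac{k2^{-i}m_0}{\beta_ir\log r}=2^{-i/2}\,\frac{rn}{30k^2}.
\]

\noindent\textbf{Case 1} ($\beta_i\ge(\log r)^{-2}$). Apply Lemma \ref{lem:main} repeatedly to what remains, each time giving a new color to the subgraph it provides and removing that subgraph. After $\lceil\sqrt{\beta_i}\,r/c_1\rceil$ applications, at least half of the edges have been removed. The rest form $G_{i+1}$.

\medskip
\noindent\textbf{Case 2} ($\beta_i<(\log r)^{-2}$). What remains has maximum degree at most $r/\log r$. Color it greedily with at most $r/3$ new colors so that each class is a matching, and stop.

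\medskip
There are $O(\log\log r)$ stages. So Case 1 uses at most
\[
\frac{\sqrt{\beta_0}\,r}{c_1}\sum_{i\ge0}2^{-i/4}+O(\log\log r)\le\frac{7r}{30}+O(\log\log r)\le \frac r3
\]
colors in all. The edges set aside all meet $\bigcup_iS_i$, which has at most $4rn/(30k^2)$ vertices. By Observation \ref{obs:cover} they can be colored with $\lceil 8r/30\rceil\le r/3$ further colors. We have used at most $r$ colors, and no color class contains $\Pth$.
\end{proof}

\section{Additional observations and conclusion}\label{sec:concl}

Our results do not determine $\hat R_r(\Pth)$ for $\ell>k/2$. For tight paths, a lower bound of order $r^kn$ is proved in \cite{BDL}. The following short argument shows that the order changes again as soon as $\ell$ passes $k/2$. So Theorem \ref{thm:main} covers every case in which the dependence on $r$ is $r^{2+o(1)}$.

\begin{observation}
If $\ell>k/2$ and $n$ is sufficiently large, then $\hat R_r(\Pth)=\Omega_k(r^3n)$.
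\end{observation}

\begin{proof}
We may assume that $r$ is large. Let $\varepsilon=1/(10k\kappa^2)$, and let $G$ have at most $\varepsilon^2r^3n/(10k^3)$ edges. By Observation \ref{obs:cover}, $r/2$ colors suffice for the edges at vertices of degree above $\varepsilon^2r^2$.

In what remains, call an $\ell$-set heavy if its degree is at least $\varepsilon r$. Each vertex lies in at most $\kappa\varepsilon r$ heavy sets. Say that two edges conflict if they share an $\ell$-set that is not heavy, or if they are $X\cup Y$ and $Y\cup Z$ for heavy sets $X,Y,Z$. In the second case $Z$ meets $Y$, since $2\ell>k$. So each edge has at most $\kappa\varepsilon r+k\kappa^2\varepsilon r\le r/5$ conflicts, and $r/2$ colors suffice to separate all conflicting pairs.

In a monochromatic path with four edges, the three overlaps would be heavy, and then the two middle edges would conflict.
\end{proof}

The proof of Theorem \ref{thm:upper} produces a long loose cycle, but it gives no control over the exact length. This suggests the following.

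\begin{question}
Is the $r$-color size-Ramsey number of the $3$-uniform loose cycle with $n$ edges $O(r^2n)$ for large $n$? Does the same bound hold for linear $3$-uniform hypertrees of bounded degree?
\end{question}

\end{document}
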